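\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Main result (informal)}

\newcommand{\reg}[1]{\mathsf{#1}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\kb}[2]{\lvert #1\rangle\!\langle #2\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\tPsi}{\widetilde\Psi}

\title{A Sine Law for Black Hole Radiation Decoding\\ in the Haar Random Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

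\begin{document}
\maketitle

\begin{abstract}
We determine how well a message can be recovered from black hole radiation with $q$ queries to the Haar-random dynamics $U$.
Let $K$, $D$ and $Z$ be the dimensions of the message, the remaining black hole and the initially pure part of the black hole.
The rest of the initial black hole is entangled with the observer.
For growing $K$ and $D$ in the recoverable regime, the best fidelity is $\sin^2(q\theta)+o(1)$ up to $q\theta=\pi/2$.
Here $\theta=1/D$ with access to $U,U^\dagger$, and $\theta=\max\{1/D,1/(K\sqrt Z)\}$ when $U^*,U^\T$ are added.
The better of the Petz-type and Yoshida--Kitaev decoders is therefore optimal, including the leading constant.
For every message size, a constant advantage requires $\Omega(1/\theta)$ queries.
In particular, the one-qubit bound of Cochran and Mantri, which is tight when the black hole keeps at most a sixteenth of the qubits, extends to a black hole that keeps half of them.
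The proof replaces the approximate path-recording oracle by exact differential operators on the unitary group.
As applications, we obtain a linear rank bound for Uhlmann transformation with the smallest possible purifying register, and the optimal security of the radiation EFI pair.
\end{abstract}

\tableofcontents

\section{Introduction}

Information thrown into a scrambling black hole can be recovered from its radiation once the black hole is old~\cite{HP07}.
Whether an observer can do so in time matters for the firewall argument~\cite{AMPS13}, and Harlow and Hayden~\cite{HH13} gave complexity-theoretic evidence that she cannot.
On the other hand, Yoshida and Kitaev~\cite{YK17} decode small messages quickly when the observer already holds a maximally entangled partner of the black hole.

Cochran and Mantri~\cite{CM26} studied the first situation unconditionally, by treating the dynamics as a Haar-random $n$-qubit oracle $U$.
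Their message is one qubit and their black hole starts in a pure state.
If $\reg H$ is the remaining black hole and the radiation is at least as large, they show that decoding with $U,U^\dagger,U^*,U^\T$ takes
\begin{equation}\label{eq:old}
 \Omega\bigl(\min\{2^{|\reg H|},2^{n/16}\}\bigr)
\end{equation}
queries.
This is tight up to constants for $|\reg H|\le n/16$.
Just after the Page time, however, the known decoders use about $2^{n/2}$ queries, and \eqref{eq:old} gives only $2^{n/16}$.

We consider a task that contains both situations.
The input of $U$ has three parts: a message of dimension $K$, a system of dimension $L$ that is maximally entangled with early radiation $\reg E$, and a system of dimension $Z$ in the state $\ket0$.
The output consists of new radiation $\reg R$ of dimension $R$ and a black hole $\reg H$ of dimension $D$.
The observer holds $\reg{RE}$, queries $U$, and tries to recover the message.
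The task of~\cite{CM26} is $K=2$, $L=1$, and the Hayden--Preskill task is $Z=1$.

\subsection{Results}

Success is measured by the Haar-averaged entanglement fidelity, which is $1/K^2$ for a decoder that ignores its input.
Decoupling guarantees that a good recovery map exists when $\gamma=KD/(RL)$ is small.
Put
\begin{equation}\label{eq:theta}
 \theta=\begin{cases}
 1/D&\text{with access to }U,U^\dagger,\\
 \max\{1/D,\ 1/(K\sqrt Z)\}&\text{with access to }U,U^\dagger,U^*,U^\T.
 \end{cases}
\end{equation}

\begin{informal}
In either access model, the best fidelity $f^*(q)$ of a $q$-query decoder satisfies
\[
 \Bigl|f^*(q)-\sin^2\bigl(\min\{q\theta,\pi/2\}\bigr)\Bigr|\le6\sqrt{1/K+\theta}+12\sqrt\gamma .
\]
In addition, $f^*(q)\le1/K^2+2q\theta$.
Both statements hold for all dimensions, with arbitrary computation between queries and coherent choice of the query type.
\end{informal}

Thus, as $K,D\to\infty$ and $\gamma\to0$, nearly perfect recovery costs $(\frac\pi2+o(1))/\theta$ queries.
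The values of $1/\theta$ in the two standard settings are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Initial black hole & $U,U^\dagger$ & all four types\\
\midrule
pure ($L=1$, $R\ge D$) & $D$ & $D$\\
maximally entangled ($Z=1$) & $D$ & $\min\{D,K\}$\\
\bottomrule
\end{tabular}
\end{center}
The first row removes the term $2^{n/16}$ from \eqref{eq:old}.
The second shows that, for a message smaller than the remaining black hole, the Yoshida--Kitaev decoder is asymptotically optimal at every target fidelity.
It also shows that their use of $U^*$ and $U^\T$ is essential.

The leading constant is determined only when $K\to\infty$, although the growth may be arbitrarily slow.
For one qubit and a pure black hole with $R/D\to\infty$, we place the cost of fidelity $1-o(1)$ between $(\frac38-o(1))D$ and $\frac\pi2D+2$, and leave the constant open.
Our lower bounds cover forward-only algorithms, but we do not claim that they are tight for them.

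Two applications in~\cite{CM26} also improve.
The $\Omega(r)$ bound for Uhlmann transformation at rank $r$ now holds with a purifying register of dimension $r$, in place of $(r/2)^{15}$.
The distinguishing gap of the radiation EFI pair drops from $O((q+1)^22^{-\lambda/16})$ to the optimal $O((q+1)2^{-\lambda})$, even given $2^\lambda$ bits of classical advice about $U$.

\subsubsection{Organization}
Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:bounds} states the bounds.
Section~\ref{sec:proof} proves the lower bounds.
Section~\ref{sec:apps} treats the matching decoders and the two applications.
Three standard calculations are in the appendix.

\subsection{Related work}

\paragraph{Radiation decoding.}
The closest work is~\cite{CM26}, and we borrow the outline of its argument: insert the challenge into a purification of the oracle, and move the insertion past one query at a time.
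That paper credits the insertion map to Ananth et al.~\cite{ABGL25}.
Our contribution is an exact insertion map.
Its error per query is at most the rotation angle of the best decoder, with no constant lost.
Waddell and Xu~\cite{WX26} prove an $\Omega(2^{m/2})$ bound for the related python's lunch problem, in which $m$ output qubits are post-selected rather than discarded.
They allow forward and inverse queries, and their bound is tight up to a constant factor.

\paragraph{Explicit decoders.}
The algorithms in our upper bound are known.
The Yoshida--Kitaev decoder~\cite{YK17} runs about $\frac\pi4K\sqrt Z$ Grover iterations of two queries each.
The other decoder amplifies the adjoint channel, as in the Petz algorithm of Gily\'en et al.~\cite{GLMQW22}.
Utsumi and Nakata~\cite{UN24} develop both for general channels.
We are not aware of an earlier lower bound with a matching leading constant for either decoder.

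\paragraph{Recording oracles.}
The term $2^{n/16}$ in \eqref{eq:old} comes from the simulation error of path recording~\cite{MH24,SMLBH25}.
Exact recording oracles have since been built from representation theory~\cite{GY25,FLMNW26}.
We use neither kind.
The distinction between inverse and conjugate access is studied by Tang, Wright and Zhandry~\cite{TWZ25}.

\paragraph{Derivatives and angles.}
Integration by parts on the unitary group is the source of the Schwinger--Dyson equations of random matrix theory~\cite{CGM09}.
Our insertion map is an analogue of the Gaussian divergence operator~\cite{Nua06}.
Odake, Yoshida and Murao~\cite{OYM24} obtain query bounds by differentiating a circuit, and Li~\cite{Li26} combines this with Haar integration by parts for the quantum switch.
Zalka~\cite{Zal99} proved the exact optimality of Grover search.
Our use of angles follows the proof of that result by Dohotaru and H{\o}yer~\cite{DH09}.

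\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All dimensions are powers of two, and
\[
 N=2^n=KLZ=RD,\qquad K\ge2 .
\]
The indices $c,e,r,h$ range over sets of sizes $K,L,R,D$.
We abbreviate the input basis vector $\ket{c,e,0}$ to $\ket{ce}$ and the output basis vector $\ket{r,h}$ to $\ket{rh}$.
The letters $x,y,z$ range over all $N$ basis labels, and $U_{yx}=\bra yU\ket x$.
We write $\ket\Phi$ for a normalized maximally entangled state, $\|\cdot\|_F$ for the Frobenius norm, and $\E$ for the Haar average over $U$.

\subsection{The two experiments}
A reference $\reg B$ is maximally entangled with the message.
After $U$ acts, the state is
\begin{equation}\label{eq:psi0}
 \Psi_0=\frac1{\sqrt{KL}}\sum_{c,h,r,e}U_{rh,ce}\,\ket c_{\reg B}\ket h_{\reg H}\ket{r,e}_{\reg{RE}} .
\end{equation}
A \emph{distinguisher} is given $\reg{BRE}$.
In the real experiment these registers come from $\Psi_0$, and in the mixed experiment they are maximally mixed.
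Its Haar-averaged final states are $\rho_q^{\rm real}$ and $\rho_q^{\rm mixed}$.

A \emph{decoder} is given only $\reg{RE}$ and outputs a register $\reg A$ of dimension $K$.
Its fidelity $f$ is the Haar-averaged probability that $\reg{BA}$ passes the test $\kb\Phi\Phi$ in the real experiment.
Let $p$ be the probability that $\reg B$ and $\reg A$ agree when measured in the computational basis.
This is the probability of guessing a uniformly random classical message, and $f\le p$.

\subsection{Oracle algorithms}
An algorithm has an $n$-qubit query register $\reg Q$ and a finite-dimensional workspace $\reg W$.
A query applies
\[
 O_U=I\otimes P_0+U\otimes P_1+U^\dagger\otimes P_\dagger+U^*\otimes P_*+U^\T\otimes P_\T ,
\]
where the five operators on $\reg W$ are orthogonal projectors summing to $I$.
This includes controlled queries and adaptive choices of type.
Put $P=P_1+P_\dagger$ and $P'=P_*+P_\T$.
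Access is \emph{bidirectional} if $P'=0$, and \emph{four-mode} in general.
Besides $\theta$ from \eqref{eq:theta}, we use
\[
 \theta'=1/D\quad\text{(bidirectional)},\qquad
 \theta'=\max\{1/D,1/\sqrt Z\}\quad\text{(four-mode)}.
\]
Note that $1/D\le\theta\le\theta'\le K\theta$.

The gates and the initial auxiliary state do not depend on $U$.
After purification, the first $t$ queries implement an isometry
\[
 \cA_t=O_UA_t\cdots O_UA_1\cA_0 ,
\]
where $\cA_0$ appends the auxiliary state and the $A_j$ are unitaries on $\reg{QW}$.
A last unitary $A_{q+1}$ precedes the output.

\section{Query lower bounds}\label{sec:bounds}

The first bound is sharp for large messages.
The second is useful for small messages and small advantages.
Both hold in either access model, and they are proved in Section~\ref{sec:proof}.

\begin{theorem}[Sine bound]\label{thm:sine}
If $q\theta\le\pi/2$, every $q$-query decoder satisfies
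\[
 f\le p\le\sin^2(q\theta)+6\sqrt{1/K+\theta}.
\]
\end{theorem}

\begin{theorem}[Linear bounds]\label{thm:linear}
Every $q$-query distinguisher and every $q$-query decoder satisfy, respectively,
\[
 \tfrac12\|\rho_q^{\rm real}-\rho_q^{\rm mixed}\|_1\le2q\theta',
 \qquad f\le\frac1{K^2}+2q\theta .
\]
\end{theorem}

\subsection{Distinguishing and decoding}

\begin{corollary}[One qubit]\label{cor:qubit}
Let $K=2$, $L=1$ and $|\reg R|\ge|\reg H|$.
With four-mode access,
\[
 \|\rho_q^{\rm real}-\rho_q^{\rm mixed}\|_1\le\frac{4\sqrt2\,q}{2^{|\reg H|}},
 \qquad f\le\frac14+\frac{2q}{2^{|\reg H|}} .
\]
\end{corollary}
\begin{proof}
Here $Z=N/2\ge D^2/2$, so $\theta=1/D$ and $\theta'\le\sqrt2/D$.
\end{proof}

For comparison, the trace-norm bound in~\cite[Theorem~3.1]{CM26} is $(25+24\sqrt2)q/2^{|\reg H|}+36(q+1)^2/2^{n/8}$.

\begin{corollary}[Optimal decoding]\label{cor:main}
Let $f^*(q)$ be the supremum of $f$ over $q$-query decoders, let $Q(f_0)$ be the least number of queries achieving $f\ge f_0$, and let $\gamma=KD/(RL)$.
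\begin{enumerate}
\item For every $q$,
$\bigl|f^*(q)-\sin^2(\min\{q\theta,\pi/2\})\bigr|\le6\sqrt{1/K+\theta}+12\sqrt\gamma$.
\item If $K,D\to\infty$ and $\gamma\to0$, then $Q(f_0)=(1+o(1))\arcsin(\sqrt{f_0})/\theta$ for each fixed $f_0\in(0,1)$.
\item If $\delta>0$ and $1/K^2+\delta\le f_0\le1-12\sqrt\gamma$, then $\delta/(2\theta)\le Q(f_0)\le\pi/(2\theta)+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:decoder} below achieves $\sin^2(\min\{q\theta,\pi/2\})-12\sqrt\gamma$ for odd $q$.
For even $q\ge2$, dropping a query loses at most $\theta$, and $q=0$ is trivial.
With Theorem~\ref{thm:sine}, this gives the first claim.
The second follows because $\theta\to0$ and $\sin^2$ is strictly increasing on $[0,\pi/2]$.
For the third, use Theorem~\ref{thm:linear} and the least odd $q\ge\pi/(2\theta)$.
\end{proof}

\section{Proof of the query bounds}\label{sec:proof}

We regard a state that depends on $U$ as a single vector in $L^2(\mathrm U(N))$, with inner product $\ip{g'}g=\E[g'(U)^\dagger g(U)]$.
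The challenge enters \eqref{eq:psi0} through multiplication by $U_{rh,ce}$.
If the entries of $U$ were independent Gaussians, this multiplication would be the sum of a creation operator and an annihilation operator.
We construct a version $J$ of the creation part for the Haar measure itself.

Applying $J$ before the queries gives the real experiment.
Applying it afterwards gives a state that carries almost no information about a large message.
We show that each query separates the two by an angle of at most about $\theta$.

\subsection{Derivatives on the unitary group}

Let $\mathcal P$ be the algebra of functions on $\mathrm U(N)$ that are polynomials in the entries of $U$ and $U^\dagger$.
Writing $U^{-1}$ for $U^\dagger$ extends each of them uniquely to a holomorphic function on $\mathrm{GL}_N(\mathbb C)$.
For an $N\times N$ matrix $X$ with entries in $\mathcal P$, define
\[
 \partial_Xg(U)=\frac{d}{d\zeta}\,g\bigl(U+\zeta X(U)\bigr)\Big|_{\zeta=0}
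\]
using this extension.
The operator $\partial_X$ obeys the product rule, is complex linear in $X$, and acts entrywise on vectors and matrices.
We have
\begin{equation}\label{eq:rules}
 \partial_XU=X,\qquad \partial_XU^\dagger=-U^\dagger XU^\dagger,\qquad
 \partial_XU^\T=X^\T,\qquad \partial_XU^*=-U^*X^\T U^* .
\end{equation}
Since $UU^\dagger=I$, any derivation of $\mathcal P$ is determined by its value on $U$.

For constant anti-Hermitian $Y$, the operator $\partial_{UY}$ generates the translations $U\mapsto Ue^{\zeta Y}$, which preserve Haar measure.
By complex linearity,
\begin{equation}\label{eq:invariance}
 \E[\partial_{UY}g]=0\qquad\text{for every constant matrix }Y .
\end{equation}
Now define
\[
 a_{yx}=\partial_{\kb yx},\qquad b_{yx}=-\partial_{U\kb xyU},\qquad J_{yx}=U_{yx}-\frac1Nb_{yx},
\]
where $U_{yx}$ acts by multiplication.
By \eqref{eq:rules}, $b_{yx}\overline{U_{y'x'}}=\delta_{yy'}\delta_{xx'}$.
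Also $\overline{a_{yx}g}=b_{yx}\bar g$, as one checks from \eqref{eq:rules} on the entries of $U$ and $U^\dagger$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
For $g,g'\in\mathcal P$, we have $\E[b_{yx}g]=N\,\E[U_{yx}g]$ and
\begin{align}
 N^2\ip{J_{y'x'}g'}{J_{yx}g}={}&N\delta_{yy'}\delta_{xx'}\ip{g'}g+\ip{a_{yx}g'}{a_{y'x'}g}\nonumber\\
 &+\delta_{xx'}\ip{g'}{\partial_{\kb{y'}yU}\,g}+\delta_{yy'}\ip{g'}{\partial_{U\kb x{x'}}\,g}.\label{eq:gram}
\end{align}
\end{lemma}
\begin{proof}
We have $b_{yx}=-\sum_zU_{yz}\,\partial_{U\kb xz}$ and $\partial_{U\kb xz}U_{yz}=U_{yx}$.
Hence
\[
 \sum_z\partial_{U\kb xz}(U_{yz}g)=NU_{yx}g-b_{yx}g ,
\]
and \eqref{eq:invariance} gives the first claim.
Its complex conjugate reads $\E[a_{yx}g]=N\E[\overline{U_{yx}}g]$.
Applying this to $\overline{g'}g$ gives
\begin{equation}\label{eq:adjoint}
 \ip{J_{yx}g'}g=\E\bigl[\overline{U_{yx}}\,\overline{g'}g\bigr]-\frac1N\E\bigl[(a_{yx}\overline{g'})g\bigr]=\frac1N\ip{g'}{a_{yx}g}.
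\end{equation}
Next, $[a_{y'x'},b_{yx}]$ is a derivation.
Since $a_{y'x'}U$ is constant, its value on $U$ is
\[
 -a_{y'x'}\bigl(U\kb xyU\bigr)=-\delta_{xx'}\kb{y'}yU-\delta_{yy'}U\kb x{x'} .
\]
It follows that
\[
 a_{y'x'}J_{yx}=J_{yx}a_{y'x'}+\delta_{yy'}\delta_{xx'}
 +\frac1N\bigl(\delta_{xx'}\partial_{\kb{y'}yU}+\delta_{yy'}\partial_{U\kb x{x'}}\bigr).
\]
To obtain \eqref{eq:gram}, move $J_{y'x'}$ to the right by \eqref{eq:adjoint}, apply this relation, and move $J_{yx}$ to the left by \eqref{eq:adjoint}.
\end{proof}

The next estimate is the usual bound on the Casimir operator.
Appendix~\ref{app:casimir} proves it.

\begin{lemma}[Degree bound]\label{lem:casimir}
If $g\in\mathcal P$ has degree at most $t$, then $\sum_{y,x}\|a_{yx}g\|^2\le t(N+t)\|g\|^2$.
\end{lemma}

Both lemmas extend to vector-valued functions by summing over components.

\subsection{The error from one query}

For an $N\times N$ matrix $Y$, put
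\[
 \widehat Y=Y\otimes P+Y^\T\otimes P'\quad\text{on }\reg{QW},\qquad\text{so that }\|\widehat Y\|\le\|Y\| .
\]
Let $X=\alpha Y\beta$, with $Y$ constant and $\alpha,\beta\in\{I,U\}$.
Each expression in \eqref{eq:rules} is then $Y$ or $Y^\T$ multiplied by a unitary on either side.
Collecting these unitaries over the control branches gives
\begin{equation}\label{eq:onequery}
 \partial_XO_U=F\widehat YG ,
\end{equation}
where $F,G$ are unitaries that depend on $U,\alpha,\beta$ but \emph{not on $Y$}.
The same holds for $O_U^\dagger$, because taking the adjoint preserves the classes $\{U,U^\dagger\}$ and $\{U^*,U^\T\}$.
The product rule now gives
\begin{equation}\label{eq:leibniz}
 \partial_X\cA_t=\sum_{j=1}^tF_j\widehat YG_j ,
\end{equation}
with unitaries $F_j$ and isometries $G_j$ independent of $Y$.

The effect of $b_{rh,ce}$ on one query will appear through the following vector.
For a linear map $G$ from $\reg{BRE}$ to a system containing $\reg Q$ and the control, define
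\[
 \xi(G)=\frac1{N\sqrt{KL}}\sum_{c,h,r,e}\ket h_{\reg H}\otimes\widehat{\kb{ce}{rh}}\;G\ket{c,r,e}.
\]

\begin{lemma}[One-query bound]\label{lem:xi}
Every such $G$ satisfies $\|\xi(G)\|\le\theta'\|G\|_F/\sqrt{KLR}$.
If $G=I_{\reg B}\otimes G_0$ for an isometry $G_0$ from $\reg{RE}$ to $\reg{QW}$, then $\|\xi(G)\|\le\theta$.
\end{lemma}
\begin{proof}
Write $g_{cre}=G\ket{c,r,e}$.
The bras $\bra{rh}$ and $\bra{ce}$ below act on $\reg Q$ alone.
The $P$ and $P'$ parts of $\xi(G)$ are orthogonal, so $N^2KL\|\xi(G)\|^2=S+S'$, where
\[
 S=\sum_{h,c,e}\Bigl\|\sum_r\bra{rh}Pg_{cre}\Bigr\|^2,\qquad
 S'=D\sum_r\Bigl\|\sum_{c,e}\bra{ce}P'g_{cre}\Bigr\|^2 .
\]
Cauchy--Schwarz, together with $\sum_h\|\bra{rh}v\|^2\le\|v\|^2$, gives
\[
 S\le R\,\|PG\|_F^2,\qquad S'\le DKL\,\|P'G\|_F^2 .
\]
Since $\|PG\|_F^2+\|P'G\|_F^2\le\|G\|_F^2$,
\begin{equation}\label{eq:xibound}
 \|\xi(G)\|^2\le\max\Bigl\{\frac{R^2}{N^2},\frac{RDKL}{N^2}\Bigr\}\frac{\|G\|_F^2}{KLR}
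 =\max\Bigl\{\frac1{D^2},\frac1Z\Bigr\}\frac{\|G\|_F^2}{KLR}.
\end{equation}
The second entry of the maximum is absent when $P'=0$.
This is the first claim.

If $G=I_{\reg B}\otimes G_0$, terms of $S'$ with different $c$ are orthogonal in $\reg B$.
Therefore
\[
 S'=D\sum_{r,c}\Bigl\|\sum_e\bra{ce}P'G_0\ket{r,e}\Bigr\|^2\le DL\,\|P'G_0\|_F^2=\frac{DL}K\|P'G\|_F^2 .
\]
This replaces $1/Z$ by $1/(K^2Z)$ in \eqref{eq:xibound}.
Finally, $\|G\|_F^2=KLR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $0\le\Lambda\le I$ be the final test, with $A_{q+1}$ absorbed into it, and put $M=\cA_q^\dagger\Lambda\cA_q$.
This is an operator on $\reg{BRE}$; for a decoder, we extend $\cA_q$ by $I_{\reg B}$.
The acceptance probability in the real experiment is
\[
 p_{\rm real}=\frac1{KL}\sum_{h}\sum_{c,r,e}\sum_{c',r',e'}\E\Bigl[U_{rh,ce}\,\overline{U_{r'h,c'e'}}\,\bra{c',r',e'}M\ket{c,r,e}\Bigr].
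\]
By Lemma~\ref{lem:ibp}, we may replace $U_{rh,ce}$ by $b_{rh,ce}/N$ acting on the other two factors.
When the derivative acts on $\overline{U_{r'h,c'e'}}$, the result is $\E\Tr M/(KLR)=p_{\rm mixed}$.
The operator $M$ contains $2q$ queries, so \eqref{eq:onequery} gives
\[
 b_{rh,ce}M=\sum_{j=1}^{2q}F_j\,\widehat{\kb{ce}{rh}}\,G_j ,
\]
with contractions $F_j,G_j$ independent of $c,h,r,e$.
We obtain the exact formula
\begin{equation}\label{eq:gap}
 p_{\rm real}-p_{\rm mixed}=\sum_{j=1}^{2q}\ip{\Psi_0}{(I_{\reg H}\otimes F_j)\,\xi(G_j)} .
\end{equation}
Each term has absolute value at most $\theta'$ by Lemma~\ref{lem:xi}.
Maximizing over $\Lambda$ proves the distinguishing bound.

For a decoder, $\Lambda$ is the projector testing for $\ket\Phi_{\reg{BA}}$.
In the mixed experiment $\reg B$ is maximally mixed and independent of $\reg A$, so $\Tr M=KLR/K^2$ for every $U$.
For the $q$ queries to the right of $\Lambda$, the map $G_j$ is an isometry that does not touch $\reg B$, and the term is at most $\theta$.
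For the other $q$ queries, $G_j$ is a unitary times $\Lambda\cA_q$.
Then $\|G_j\|_F^2=\Tr M$, and the term is at most $\theta'/K\le\theta$.
\end{proof}

\subsection{The norm of the inserted state}

For the rest of this section, fix a decoder with $q\theta\le\pi/2$ and put
\[
 \epsilon=1/K+\theta,\qquad \phi^t_{re}=\cA_t\ket{r,e}.
\]
The vector $\phi^t_{re}$ has degree at most $t$ and has norm one for each $U$.
The real state after $t$ queries and the \emph{inserted state} are
\[
 \Psi_t=\frac1{\sqrt{KL}}\sum_{c,h,r,e}\ket{c,h}\otimes U_{rh,ce}\,\phi^t_{re},\qquad
 \tPsi_t=\frac1{\sqrt{KL}}\sum_{c,h,r,e}\ket{c,h}\otimes J_{rh,ce}\,\phi^t_{re}.
\]
They agree at $t=0$, since $\phi^0_{re}$ is constant.
The projector onto a correct guess is
\[
 \Pi=\sum_c\kb cc_{\reg B}\otimes A_{q+1}^\dagger\kb cc_{\reg A}A_{q+1},\qquad\text{so that }p=\|\Pi\Psi_q\|^2 .
\]

\begin{lemma}[Inserted state]\label{lem:norm}
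For $0\le t\le q$,
\[
 \bigl|\|\tPsi_t\|^2-1\bigr|\le6\epsilon,\qquad \bigl|\|\Pi\tPsi_t\|^2-1/K\bigr|\le6\epsilon .
\]
\end{lemma}
\begin{proof}
Both quantities have the form $\|\Lambda\tPsi_t\|^2$ with $\Lambda=\sum_c\kb cc\otimes\Lambda_c$.
In the first case every $\Lambda_c$ is $I$.
In the second, the $\Lambda_c$ are orthogonal projectors summing to $I$.
They do not depend on $U$, so they commute with all derivatives.
Dropping the superscript $t$,
\[
 \|\Lambda\tPsi_t\|^2=\frac1{KL}\sum_{c,h,r,e,r',e'}\ip{J_{r'h,ce'}\Lambda_c\phi_{r'e'}}{J_{rh,ce}\Lambda_c\phi_{re}}
 =\frac{S_0+S_1+S_2+S_3}{KLN^2},
\]
where $S_0,\dots,S_3$ are the sums of the four terms of \eqref{eq:gram}, in order.

\paragraph{The main term.}
We have $S_0=ND\sum_{c,r,e}\|\Lambda_c\phi_{re}\|^2$.
After division by $KLN^2$, this is $1$ in the first case and $1/K$ in the second.

\paragraph{The exchange term.}
A summand of $S_1$ has absolute value at most
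\[
 \tfrac12\|a_{rh,ce}\phi_{r'e'}\|^2+\tfrac12\|a_{r'h,ce'}\phi_{re}\|^2 .
\]
The two halves have equal sums.
For fixed $r',e'$, the operators $a_{rh,ce}$ are distinct members of the family in Lemma~\ref{lem:casimir}.
Thus $|S_1|\le RL\,t(N+t)$, which contributes at most $\frac t{KD}(1+t/N)$.

\paragraph{The left derivative.}
In $S_2$ we have $e=e'$, and the sum over $h$ can be taken inside the derivative:
\[
 S_2=\sum_{c,e,r,r'}\ip{\Lambda_c\phi_{r'e}}{\partial_{(\kb{r'}r\otimes I)U}\,\phi_{re}} .
\]
By \eqref{eq:leibniz}, each summand has absolute value at most $t$.
Hence $|S_2|\le KLR^2t$, which contributes at most $t/D^2\le t\theta^2$.

\paragraph{The right derivative.}
In $S_3$ we have $r=r'$, and the summand does not depend on $h$.
By \eqref{eq:leibniz},
\[
 S_3=D\sum_r\sum_{j=1}^t\E\sum_{c,e,e'}u_{ce'}^\dagger\,\widehat{\kb{ce}{ce'}}\,w_e,
 \qquad u_{ce'}=F_j^\dagger\Lambda_c\phi_{re'},\quad w_e=G_j\ket{r,e}.
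\]
Fix $U,r,j$.
For each $e'$ and each $e$, respectively,
\begin{equation}\label{eq:weights}
 \sum_{c,e}\|\bra{ce}u_{ce'}\|^2\le1,\qquad \sum_{c,e'}\|\bra{ce'}w_e\|^2\le1 .
\end{equation}
The second inequality holds because $w_e$ is a unit vector.
The first holds for the same reason when all $\Lambda_c=I$.
In the other case its left side is at most $\sum_c\|\Lambda_c\phi_{re'}\|^2=1$.
By \eqref{eq:weights} and Cauchy--Schwarz, the $P$ and $P'$ parts of the inner sum are bounded by
\[
 \sum_{c,e,e'}\|\bra{ce}u_{ce'}\|\,\|\bra{ce'}w_e\|\le L,\qquad
 \sum_{e,e'}\sum_c\|\bra{ce'}u_{ce'}\|\,\|\bra{ce}w_e\|\le L^2 .
\]
The $P$ part therefore contributes at most $t/(KN)$.
The $P'$ part occurs only with four-mode access, where it contributes at most $tL/(KN)=t/(K^2Z)\le t\theta^2$.

\paragraph{The total.}
Since $t\le\pi/(2\theta)\le\pi D/2\le\pi N/2$, the three errors add up to at most
\[
 \frac t{KD}\Bigl(1+\frac tN\Bigr)+\frac t{KN}+2t\theta^2
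 \le\frac\pi{2K}\Bigl(2+\frac\pi2\Bigr)+\pi\theta\le6\epsilon .\qedhere
\]
\end{proof}

The exchange term is the reason for taking $K$ large.
At $t$ of order $D$, our estimate for it is of order $1/K$.

\subsection{Completing the state comparison}

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
We may assume $\epsilon\le1/36$, since otherwise the bound exceeds one.
For nonzero vectors, let
\[
 \angle(u,v)=\arccos\frac{\operatorname{Re}\ip uv}{\|u\|\|v\|}.
\]
This is the spherical distance between their normalizations.
It is unitarily invariant and obeys the triangle inequality.
We also use
\begin{equation}\label{eq:chord}
 \|u-v\|^2\ge4\|u\|\|v\|\sin^2\tfrac12\angle(u,v),\qquad \arcsin x\le\frac x{\sqrt{1-x^2}} .
\end{equation}

\paragraph{One step.}
The product rule gives $J_{yx}(O_U\chi)=O_UJ_{yx}\chi-\frac1N(b_{yx}O_U)\chi$.
Apply this to $\chi=A_t\phi^{t-1}_{re}$ and use \eqref{eq:onequery}:
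\[
 \tPsi_t-O_UA_t\tPsi_{t-1}=F\,\xi\bigl(I_{\reg B}\otimes GA_t\cA_{t-1}\bigr).
\]
By Lemma~\ref{lem:xi}, this vector has norm at most $\theta$.
By Lemma~\ref{lem:norm}, both vectors on the left have squared norm at least $1-6\epsilon$.
Then \eqref{eq:chord} gives
\[
 \angle(\tPsi_t,O_UA_t\tPsi_{t-1})\le2\arcsin\frac\theta{2\sqrt{1-6\epsilon}}
 \le\frac\theta{\sqrt{1-7\epsilon}}\le(1+7\epsilon)\theta .
\]

\paragraph{All steps.}
The real states satisfy $\Psi_t=O_UA_t\Psi_{t-1}$ and $\Psi_0=\tPsi_0$.
By induction,
\[
 \angle(\Psi_q,\tPsi_q)\le(1+7\epsilon)q\theta\le q\theta+11\epsilon\le q\theta+2\sqrt\epsilon .
\]

\paragraph{The final measurement.}
The quantity $\arcsin(\|\Pi u\|/\|u\|)$ is the spherical distance from $u$ to $\ker\Pi$.
For $u=\tPsi_q$, Lemma~\ref{lem:norm} and \eqref{eq:chord} bound it by
\[
 \arcsin\sqrt{\frac{7\epsilon}{1-6\epsilon}}\le\sqrt{\frac{7\epsilon}{1-13\epsilon}}\le4\sqrt\epsilon .
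\]
The triangle inequality yields $\arcsin\sqrt p\le q\theta+6\sqrt\epsilon$.
Since $\sin^2$ is increasing and $1$-Lipschitz on $[0,\pi/2]$, the theorem follows.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Matching decoders}

We analyze the decoders of~\cite{YK17,UN24} at every odd query count.
Let $\reg H'$ be a copy of $\reg H$, and define $W$ from $\reg{AH'}$ to $\reg{RE}$ by
\[
 \bra{r,e}W\ket{c,h}=\sqrt{D/L}\;U_{rh,ce}.
\]
Then $\Psi_0=(I_{\reg{BH}}\otimes W)\ket\Phi_{\reg{BH},\reg{AH'}}$, so applying $W^\dagger$ would decode if $W$ were an isometry.
Let $s_1,\dots,s_{KD}$ be the singular values of $W$, including zeros, and write $\av{g(s)}=\E\frac1{KD}\sum_jg(s_j)$.
The purity calculation in Appendix~\ref{app:purity}, which is also valid for $K=1$, gives
\begin{equation}\label{eq:moments}
 \av{s^2}=1,\qquad \av{(s-1)^2}\le\av{(s^2-1)^2}\le\gamma .
\end{equation}

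We use amplitude amplification in the following standard form~\cite{BHMT02,GSLW19}.
Suppose $T$ is unitary, $V_0,V_1$ are isometries, and $V_1^\dagger TV_0=\sum_jx_j\kb{v_j}{u_j}$ is a singular value decomposition.
For odd $q$, the circuit
\[
 T_q=\bigl[T(2V_0V_0^\dagger-I)T^\dagger(I-2V_1V_1^\dagger)\bigr]^{(q-1)/2}\,T
\]
satisfies
\begin{equation}\label{eq:aa}
 V_1^\dagger T_qV_0=\sum_j\sin(q\arcsin x_j)\kb{v_j}{u_j}.
\end{equation}
Indeed, the bracket rotates the plane spanned by $TV_0u_j$ and $V_1v_j$ through the angle $2\arcsin x_j$.
We also need
\begin{equation}\label{eq:lip}
 |\sin(q\arcsin x)-\sin(q\arcsin x_0)|\le\pi q|x-x_0|\qquad(0\le x\le1,\ 0\le x_0\le\tfrac12).
\end{equation}
This holds because $\arcsin$ is convex on $[0,1]$, so its chords from $x_0$ have slope at most $(\pi/2)/(1-x_0)$.

\begin{theorem}[Decoder upper bound]\label{thm:decoder}
In either access model and for every odd $q$, some $q$-query decoder has
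\[
 f\ge\sin^2\bigl(\min\{q\theta,\pi/2\}\bigr)-12\sqrt\gamma .
\]
\end{theorem}
\begin{proof}
There are two ways to obtain a multiple of $W^\dagger$ with one query.

\emph{Inverse query.}
Let $V_0$ append $\ket\Phi_{\reg{H''H'}}$, and let $T$ apply $U^\dagger$ to $\reg{RH''}$.
Call the three output parts $\reg A,\reg C,\reg Z$, of dimensions $K,L,Z$.
Let $V_1$ append $\ket\Phi_{\reg{CE}}\ket0_{\reg Z}$ to $\reg{AH'}$.
The matrix entry from $\ket{r,e}$ to $\ket{c,h}$ is $\overline{U_{rh,ce}}/\sqrt{DL}$, so $V_1^\dagger TV_0=W^\dagger/D$.

\emph{Conjugate query.}
Let $V_0$ append $\ket\Phi_{\reg{AA'}}\ket0_{\reg Z}$, and let $T$ apply $U^*$ to $\reg{A'EZ}$, with output $\reg{R'H'}$.
Let $V_1$ append $\ket\Phi_{\reg{RR'}}$ to $\reg{AH'}$.
The matrix entry is $\overline{U_{rh,ce}}/\sqrt{KR}$, so $V_1^\dagger TV_0=W^\dagger/(K\sqrt Z)$.
Here $T^\dagger$ is a query to $U^\T$.

Choose the available construction with factor $\theta$.
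Put $\tau=\min\{q\theta,\pi/2\}$ and $\theta_0=\sin(\tau/q)\le\theta$.
Reduce the factor to $\theta_0$ by letting $V_0$ and $V_1$ append one further qubit, in states with overlap $\theta_0/\theta$.
The decoder applies $T_qV_0$ and outputs $\reg A$.

Let $g(s)=\sin(q\arcsin(\theta_0s))$, so $g(1)=\sin\tau$.
By \eqref{eq:aa}, the final state has overlap $\frac1{KD}\sum_js_jg(s_j)$ with $(I\otimes V_1)\ket\Phi_{\reg{BH},\reg{AH'}}$.
This vector passes the test on $\reg{BA}$ with certainty, so Jensen's inequality gives $\sqrt f\ge\av{sg(s)}$.

For $q\ge3$ we have $\theta_0\le1/2$, and \eqref{eq:lip} gives $|g(s)-g(1)|\le\pi q\theta_0|s-1|\le5|s-1|$.
For $q=1$ the same bound is immediate.
By \eqref{eq:moments} and Cauchy--Schwarz,
\[
 \av{sg(s)}\ge\sin\tau-\av{|s-1|}-5\av{s|s-1|}\ge\sin\tau-6\sqrt\gamma .
\]
Hence $f\ge\sin^2\tau-12\sqrt\gamma$.
\end{proof}

\subsection{A rank lower bound for Uhlmann transformation}

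Take $K=2$, $L=1$ and $R\ge2D$, and split $\reg R$ as $\reg{AH'R'}$.
As in~\cite{CM26}, the task is to map $\Psi_0$ toward $\Theta=\ket\Phi_{\reg{BA}}\ket\Phi_{\reg{HH'}}\ket0_{\reg R'}$ by acting on $\reg R$.
The algorithm may query the preparation circuit of $\Psi_0$, which is a fixed gate followed by $U$.
The $\reg{BH}$ marginal of $\Theta$ is maximally mixed, so the best possible overlap is $\mathrm F_U=\frac1{2D}\sum_js_j$.
The rank parameter $r$ of the instance is the rank of the $\reg{BH}$ marginal of $\Psi_0$.
It equals $2D$ almost surely~\cite[Lemma~5.3]{CM26}.

\begin{corollary}
An algorithm whose average squared overlap with $\Theta$ is at least $\E\,\mathrm F_U^2-\delta$ makes at least $(1-4\delta)r/16$ preparation queries.
This holds with four-mode access and for every $R\ge r$.
\end{corollary}
\begin{proof}
H\"older's inequality gives $1=\av{s^2}^3\le\av s^2\av{s^4}$.
Since $\gamma\le1$, Jensen's inequality and \eqref{eq:moments} give $\E\,\mathrm F_U^2\ge\av s^2\ge1/(1+\gamma)\ge1/2$.
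Each preparation query is one oracle query between fixed controlled gates.
Keeping only $\reg A$ therefore gives a decoder with the same query count and $f\ge1/2-\delta$.
Corollary~\ref{cor:qubit} yields $q\ge(1-4\delta)D/8$.
\end{proof}

At fixed $0<\delta<1/4$, this matches the $O(r)$ algorithm of Utsumi et al.~\cite[Theorem~13]{UNWT25}.
A rank-$r$ state has no purifying register of dimension below $r$.

\subsection{EFI from a public Haar oracle}

Take $K=2$, $L=1$, $D=2^\lambda$ and $R=2^{2\lambda}$.
Cochran and Mantri show that the real and mixed states on $\reg{BR}$ form an EFI pair~\cite{BCQ23} relative to $U$.
For a distinguisher $\cA$, let $\Delta_\cA(U)$ be the difference of its two acceptance probabilities at a fixed $U$.
Allowing $\ell$ bits of classical advice about $U$ amounts to choosing the best of $2^\ell$ distinguishers after $U$ is sampled.

\begin{corollary}[Optimal security]\label{cor:efi}
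Any family of $2^\ell$ distinguishers with $q$ four-mode queries satisfies
\[
 \E\max_\cA|\Delta_\cA(U)|\le2q\,2^{-\lambda}+O\bigl((q+1)\sqrt{\ell+1}\;2^{-3\lambda/2}\bigr).
\]
Conversely, for large $\lambda$ and $2\le q\le2^\lambda$, a single bidirectional distinguisher has $\E\Delta_\cA=\Omega(q2^{-\lambda})$.
\end{corollary}
\begin{proof}
Here $\theta'=2^{-\lambda}$, so Theorem~\ref{thm:linear} gives $|\E\Delta_\cA|\le2q2^{-\lambda}$.
Replacing $U$ by $V$ one call at a time shows that
\[
 |\Delta_\cA(U)-\Delta_\cA(V)|\le(4q+2)\|U-V\|_F .
\]
A real function on $\mathrm U(N)$ that is $\kappa$-Lipschitz in Frobenius norm exceeds its mean by $u$ with probability at most $\exp(-(N-2)u^2/(24\kappa^2))$~\cite[Theorem~5.17]{Mec19}.
Take a union bound over the $2^{\ell+1}$ functions $\pm\Delta_\cA$ and integrate the tail, with $N=2^{3\lambda}$.
This proves the first claim.
Appendix~\ref{app:attack} gives the attack.
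\end{proof}

The two states are also the receiver's views in the bit commitment of~\cite[Corollary~5.6]{CM26}.
Its hiding gap is therefore $O((q+1)2^{-\lambda})$ as well.

\begin{thebibliography}{SMLBH25}\small
\bibitem[ABGL25]{ABGL25} P.~Ananth, J.~Bostanci, A.~Gulati and Y.-T.~Lin. Pseudorandom unitaries in the Haar random oracle model. CRYPTO 2025.
\bibitem[AMPS13]{AMPS13} A.~Almheiri, D.~Marolf, J.~Polchinski and J.~Sully. Black holes: complementarity or firewalls? \emph{JHEP} 02 (2013) 062.
\bibitem[BCQ23]{BCQ23} Z.~Brakerski, R.~Canetti and L.~Qian. On the computational hardness needed for quantum cryptography. ITCS 2023.
\bibitem[BHMT02]{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305 (2002).
\bibitem[CGM09]{CGM09} B.~Collins, A.~Guionnet and E.~Maurel-Segala. Asymptotics of unitary and orthogonal matrix integrals. \emph{Adv. Math.} 222 (2009).
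\bibitem[CM26]{CM26} E.~Cochran and A.~Mantri. Black hole radiation decoding in the Haar random oracle model. arXiv:2610.07124.
\bibitem[DH09]{DH09} C.~Dohotaru and P.~H{\o}yer. Exact quantum lower bound for Grover's problem. \emph{Quantum Inf. Comput.} 9 (2009).
\bibitem[FLMNW26]{FLMNW26} B.~Foxman, A.~Lombardi, F.~Ma, B.~Nehoran and J.~Wright. Quantum lazy sampling and path recording for any group. arXiv:2606.30281.
\bibitem[GLMQW22]{GLMQW22} A.~Gily\'en, S.~Lloyd, I.~Marvian, Y.~Quek and M.~Wilde. Quantum algorithm for Petz recovery channels and pretty good measurements. \emph{Phys. Rev. Lett.} 128 (2022) 220502.
\bibitem[GSLW19]{GSLW19} A.~Gily\'en, Y.~Su, G.~H.~Low and N.~Wiebe. Quantum singular value transformation and beyond. STOC 2019.
\bibitem[GY25]{GY25} D.~Grinko and S.~Yoshida. Quantum simulation of random unitaries from Clebsch--Gordan transforms. Preprint, 2025.
\bibitem[HH13]{HH13} D.~Harlow and P.~Hayden. Quantum computation vs.\ firewalls. \emph{JHEP} 06 (2013) 085.
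\bibitem[HP07]{HP07} P.~Hayden and J.~Preskill. Black holes as mirrors: quantum information in random subsystems. \emph{JHEP} 09 (2007) 120.
\bibitem[LC19]{LC19} G.~H.~Low and I.~Chuang. Hamiltonian simulation by qubitization. \emph{Quantum} 3 (2019) 163.
\bibitem[Li26]{Li26} D.~Li. Infinite or indefinite: the query cost of simulating the quantum switch. arXiv:2611.16229.
\bibitem[Mec19]{Mec19} E.~Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
\bibitem[MH24]{MH24} F.~Ma and H.-Y.~Huang. How to construct random unitaries. arXiv:2410.10116.
\bibitem[Nua06]{Nua06} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem[OYM24]{OYM24} T.~Odake, S.~Yoshida and M.~Murao. Analytical lower bound on query complexity for transformations of unknown unitary operations. arXiv:2405.07625.
\bibitem[SMLBH25]{SMLBH25} T.~Schuster, F.~Ma, A.~Lombardi, F.~Brand\~ao and H.-Y.~Huang. Strong random unitaries and fast scrambling. Preprint, 2025.
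\bibitem[TWZ25]{TWZ25} E.~Tang, J.~Wright and M.~Zhandry. Conjugate queries can help. Preprint, 2025.
\bibitem[UN24]{UN24} T.~Utsumi and Y.~Nakata. Explicit decoders using fixed-point amplitude amplification based on QSVT. arXiv:2405.06051.
\bibitem[UNWT25]{UNWT25} T.~Utsumi, Y.~Nakata, Q.~Wang and R.~Takagi. Quantum algorithms for Uhlmann transformation. Preprint, 2025.
\bibitem[WX26]{WX26} C.~Waddell and M.~Xu. Black holes as black boxes: a query lower bound on python's lunch decoding. arXiv:2611.21723.
\bibitem[YK17]{YK17} B.~Yoshida and A.~Kitaev. Efficient decoding for the Hayden--Preskill protocol. arXiv:1710.03363.
\bibitem[Zal99]{Zal99} C.~Zalka. Grover's quantum searching algorithm is optimal. \emph{Phys. Rev. A} 60 (1999) 2746.
\end{thebibliography}

\appendix
\section*{Deferred proofs}

\section{The degree bound}\label{app:casimir}

\begin{proof}[Proof of Lemma~\ref{lem:casimir}]
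Since $\partial_{U\kb zx}=\sum_yU_{yz}a_{yx}$ and $U$ is unitary,
\[
 \sum_{y,x}|a_{yx}g|^2=\sum_{z,x}|\partial_{U\kb zx}\,g|^2
\]
at every $U$.
For anti-Hermitian $Y$, the operator $\partial_{UY}$ is anti-self-adjoint by Haar invariance.
Thus $\partial_{UY}$ has adjoint $\partial_{UY^\dagger}$ for every constant $Y$, and
\[
 \sum_{y,x}\|a_{yx}g\|^2=\ip g{Cg},\qquad C=\sum_{x,z}\partial_{U\kb xz}\,\partial_{U\kb zx}.
\]
The polynomials of degree at most $t$ are spanned by the entries of $\pi(U)=U^{\otimes j}\otimes(U^*)^{\otimes k}$ with $j+k\le t$.
By \eqref{eq:rules}, $\partial_{UY}U=UY$ and $\partial_{UY}U^*=-U^*Y^\T$.
Hence $C\pi(U)=\pi(U)C_\pi$, where
\[
 C_\pi=(j+k)N\,I+2\sum_{\text{like pairs}}\mathrm{SWAP}-2N\sum_{\text{unlike pairs}}\kb\Phi\Phi .
\]
A pair of tensor factors is called like if both are $U$ or both are $U^*$.
The Hermitian matrix $C_\pi$ is at most $tN+t(t-1)$.
In an eigenbasis of $C_\pi$, the entries of $\pi(U)$ are eigenfunctions of $C$.
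So $C$ is self-adjoint on the polynomials of degree at most $t$, and its eigenvalues there are at most $t(N+t)$.
\end{proof}

\section{The decoupling estimate}\label{app:purity}

We prove \eqref{eq:moments}.
The marginal $\rho_{\reg{BH}}$ of $\Psi_0$ has eigenvalues $s_j^2/(KD)$.
Therefore $\av{s^2}=1$ and $\av{s^4}=KD\,\E\Tr\rho_{\reg{BH}}^2$.
By Schur--Weyl duality,
\[
 \E\,(U^\dagger)^{\otimes2}\,\mathrm{SWAP}_{\reg H}\,U^{\otimes2}=\alpha I+\beta\,\mathrm{SWAP}.
\]
Taking traces against $I$ and $\mathrm{SWAP}$ gives $\alpha N^2+\beta N=R^2D$ and $\alpha N+\beta N^2=RD^2$, so
\[
 \alpha=\frac{D(R^2-1)}{N^2-1}\le\frac1D,\qquad \beta=\frac{R(D^2-1)}{N^2-1}\le\frac1R .
\]
Before $U$ acts, $\reg B$ has purity $1/K$, and $\reg B$ together with the input of $U$ has purity $1/L$.
The swap trick gives $\E\Tr\rho_{\reg{BH}}^2=\alpha/K+\beta/L$, and hence $\av{s^4}\le1+\gamma$.
Finally, $|s-1|\le|s^2-1|$ for $s\ge0$.

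\section{The attack on the EFI pair}\label{app:attack}

Let $\rho$ be the real state on $\reg{BR}$.
We use its standard block encoding~\cite{LC19}.
The unitary $T$ prepares $\Psi_0$ on fresh registers, swaps their $\reg{BR}$ part with the challenge, and undoes the preparation.
It uses two queries.
If $V_0=V_1$ appends the fresh registers in the zero state, then $V_0^\dagger TV_0=\rho$.

Let $k$ be the largest odd integer at most $q/2$, and put $g(x)=\sin(k\arcsin x)$.
By \eqref{eq:aa}, a Hadamard test of $T_k$ accepts a challenge $\sigma$ with probability $\frac12+\frac12\Tr[\sigma g(\rho)]$.
The test makes $2k\le q$ controlled queries.

Since $|g(x)|\le kx$, the mixed challenge has $\Tr[\sigma g(\rho)]\le k/(2R)$.
For the real challenge, regard $\reg B$ as early radiation, so that the parameters $(K,L)$ become $(1,2)$.
The eigenvalues of $\rho$ are then $s_j^2/D$ and zeros, and \eqref{eq:moments} holds with $\gamma_0=D/(2R)=2^{-\lambda-1}$.
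Since $k\le D$, we have $g(1/D)\ge2k/(\pi D)$.
By \eqref{eq:lip} and Cauchy--Schwarz,
\[
 \E\Tr[\rho\,g(\rho)]=\av{s^2g(s^2/D)}
 \ge g(1/D)-\frac{\pi k}D\av{s^2|s^2-1|}
 \ge\frac kD\Bigl(\frac2\pi-\pi\sqrt{\gamma_0(1+\gamma_0)}\Bigr).
\]
The average acceptance gap is therefore at least $(1/\pi-o(1))k/D=\Omega(q2^{-\lambda})$.
This completes the proof of Corollary~\ref{cor:efi}.

\end{document}
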